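\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,esint}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fp}{\mathcal{F}_{\rm per}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}_\eps}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tn}[1]{\interleave #1 \interleave_{\eps}}

\begin{document}

\title{Quantitative homogenization of power-law and yield-stress fluids in a perforated domain: sharp rates for the nonlinear Darcy law}
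\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The slow steady flow of a non-Newtonian fluid through an $\eps$-periodic porous medium is known to converge to a nonlinear Darcy law. We give a rate for this convergence. For power-law and Carreau fluids with any exponent $1<r<\infty$, the two-scale error in the natural energy distance is $O(\sqrt\eps)$, and we also obtain a rate for the pressure. For Bingham, Casson and shear-thinning Herschel--Bulkley fluids the error is $O(\sqrt{\eps|\log\eps|})$. An example shows that $\sqrt\eps$ cannot be improved for any of these fluids. The domain and the cell are Lipschitz, the solid may be connected, and the geometry is arbitrary within distance $O(\eps)$ of the wall. We assume neither regularity of the limit solution nor non-degeneracy of the effective law.
\end{abstract}

\section{Introduction}

Let $\Omega^\eps$ be the fluid part of a bounded domain $\Omega\subset\R^d$, $d\geqslant2$, filled with a porous medium of period $\eps$. We are interested in the problem
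\begin{equation}\label{micro}
\begin{aligned}
-\eps\Div\sigma^\eps+\nabla p^\eps&=f,\qquad \sigma^\eps\in\partial W(\eps Du^\eps),\qquad \Div u^\eps=0&&\text{in }\Omega^\eps,\\
u^\eps&=0&&\text{on }\partial\Omega^\eps .
\end{aligned}
\end{equation}
Here $D$ is the symmetric gradient and $W$ is a convex dissipation potential. The model case is
\begin{equation}\label{model}
W(A)=\tfrac1r|A|^r+g|A|,\qquad 1<r<\infty,\quad g\geqslant0 .
\end{equation}
It describes a power-law fluid if $g=0$, and a Herschel--Bulkley fluid (a Bingham fluid when $r=2$) if $g>0$. The powers of $\eps$ in \eqref{micro} are those for which the nonlinearity survives in the limit. For a power law they only normalize the velocity.

Let $Y=(0,1)^d$, write $\av{\cdot}=\int_Y\cdot\,dy$, and let $\Fp$ be the $\Z^d$-periodic fluid region. For $\xi\in\R^d$, the cell velocity $w_\xi$ is the periodic solution, extended by zero to the solid, of
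\begin{equation}\label{cell}
-\Div\sigma+\nabla\pi=\xi,\quad \sigma\in\partial W(Dw_\xi),\quad \Div w_\xi=0\quad\text{in }\Fp,\qquad w_\xi=0\quad\text{on }\partial\Fp .
\end{equation}
With $K(\xi)=\av{w_\xi}$, the limit of \eqref{micro} is the nonlinear Darcy law
\begin{equation}\label{darcy}
U=K(f-\nabla p^\ast),\quad \Div U=0\quad\text{in }\Omega,\qquad U\cdot n=0\quad\text{on }\partial\Omega,
\end{equation}
and the two-scale limit of $u^\eps$ is $u^\ast(x,y)=w_{f(x)-\nabla p^\ast(x)}(y)$.

For Newtonian fluids the convergence goes back to Tartar \cite{Tartar} and Allaire \cite{Allaire}. The rate $\eps^{1/6}$ of \cite{MPM} was improved to the sharp $\sqrt\eps$ by Shen \cite{Shen}, see also \cite{BAO}. Lozinski \cite{Loz} recently obtained $\sqrt\eps$ in Lipschitz geometries, provided that $f-\nabla p^\ast\in H^1$. The nonlinear law \eqref{darcy} was derived for Bingham fluids by Lions and Sanchez-Palencia \cite{LSP}, see also \cite{BM93,BC}, and for power-law and Carreau fluids by Bourgeat and Mikeli\'c \cite{BM96}, see also \cite{BGM}. It has been extended to Orlicz growth \cite{Kal} and to wall slip \cite{DTW}. These derivations give no rate. Rates for Carreau--Yasuda fluids are proved in \cite{HLO}, for small holes and in a regime where the nonlinearity disappears and the limit is the linear Darcy law. For the related scalar problem of $p$-Laplace type, see \cite{WXZ}. To our knowledge, no rate was available when the rheology makes \eqref{darcy} nonlinear.

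There is a clear obstacle. The Newtonian proofs differentiate the two-scale ansatz in the slow variable. Here this would require differentiating $\xi\mapsto w_\xi$, that is, solving a linearized cell problem whose viscosity vanishes or blows up where $Dw_\xi=0$. If $g>0$, moreover, $K$ vanishes near the origin. Then \eqref{darcy} is not strictly elliptic and $p^\ast$ need not be unique.

We prove the rate $\sqrt\eps$ for power-law and Carreau fluids, the same rate up to $\sqrt{|\log\eps|}$ for yield-stress fluids with $r\leqslant2$, and a lower bound of order $\sqrt\eps$ for all of them. The hypotheses bear only on the data.

The starting point is the idea of \cite{Loz} to treat the periodicity cells as a finite element mesh. We take three tools from that paper: $\mathbb Q_1$ interpolation of Cl\'ement type \cite{Clement} in the slow variable, the correction of face fluxes by Bogovski\u{\i} fields supported in two adjacent cells, and a pressure norm built on the jumps of cell means. Two ingredients are added. First, we estimate difference quotients of the two-scale solution directly, without using any ellipticity of $K$. This controls the velocity or the stress, but in general not both. Second, we make up for the missing regularity by enlarging the Cl\'ement patches: at distance $t$ from the wall their radius is $\eps^\theta t^{1-\theta}$, with $\theta$ depending on the rheology. Several other devices are borrowed. The error is bounded by a duality gap, in the manner of Prager and Synge \cite{PS}, and is measured in the quasi-norm of \cite{BL,DE} after unfolding \cite{CDG}. The bound near the wall uses Savar\'e's idea of inward translations \cite{Savare}. Mollifiers of variable radius that preserve the divergence constraint come from \cite{CW}, see also \cite{EG}.

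\section{Assumptions and main results}

We fix $1<r<\infty$ and put $r'=r/(r-1)$, $\ell(x)=\dist(x,\R^d\setminus\Omega)$ and $\Omega_t=\{x\in\Omega:\ell(x)<t\}$.

\begin{assumption}[periodic pattern]\label{A1}
$\Fp\subset\R^d$ is open and $\Z^d$-periodic. The set $\F=\Fp\cap Y$ and the sets $\F^{(j)}=\Fp\cap(\overline Y\cup(\overline Y+e_j))^\circ$, $j=1,\dots,d$, are connected Lipschitz domains, and $Y\setminus\F$ contains a ball.
\end{assumption}

\begin{assumption}[perforated domain]\label{A2}
$\Omega$ is a bounded connected Lipschitz domain. The open set $\Omega^\eps\subset\Omega$ coincides with $\eps\Fp$ in $\{\ell>c_0\eps\}$, where $c_0\geqslant0$ does not depend on $\eps$.
\end{assumption}

\begin{assumption}[rheology]\label{A3}
$W$ is a convex function on symmetric matrices, with $W(0)=0$ and $0\leqslant W(A)\leqslant C(1+|A|^r)$. For some $\kappa\in[0,1]$ and $c>0$, with $V(A)=(\kappa+|A|)^{(r-2)/2}A$,
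\begin{equation}\label{W1}
W(A)\geqslant W(B)+\sigma:(A-B)+c\,|V(A)-V(B)|^2\qquad\text{for all $A,B$ and }\sigma\in\partial W(B).
\end{equation}
We call the law \emph{regular} if, in addition, $W$ is $C^1$ and $S=\nabla W$ satisfies
\begin{equation}\label{W2}
|S(A)-S(B)|\leqslant C(\kappa+|A|+|B|)^{r-2}|A-B| .
\end{equation}
\end{assumption}

\begin{remark}[examples]
Power laws are regular, with $\kappa=0$. The Carreau law $S(A)=\big(\eta_\infty+(\eta_0-\eta_\infty)(1+|A|^2)^{(n-2)/2}\big)A$, with $n>1$ and $\eta_0>\eta_\infty\geqslant0$, is regular with $\kappa=1$. Here $r=n$ if $\eta_\infty=0$, and $r=\max(n,2)$ otherwise. Assumption~\ref{A3} is preserved by adding any nonnegative convex function that vanishes at $0$ and grows at most like $|A|^r$. It therefore covers \eqref{model} and the Casson potential $\frac12|A|^2+\frac43\sqrt g|A|^{3/2}+g|A|$.
\end{remark}

\paragraph{Weak formulations.} Let $\mathcal Z_\eps$ be the space of fields in $W^{1,r}(\R^d)^d$ vanishing a.e.\ outside $\Omega^\eps$. It equals $W^{1,r}_0(\Omega^\eps)^d$ when $\Omega^\eps$ is Lipschitz. The velocity $u^\eps$ is the minimizer of
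\[
E_\eps(v)=\int_\Omega W(\eps Dv)-f\cdot v
\]
among divergence-free $v\in\mathcal Z_\eps$. For a regular law, $p^\eps$ denotes any pressure satisfying \eqref{micro} in distributions; one exists by de Rham's theorem. Let $H$ be the space of periodic divergence-free $W^{1,r}$ fields vanishing a.e.\ outside $\Fp$. Then $w_\xi$ minimizes $\av{W(Dw)}-\xi\cdot\av w$ on $H$, and $u^\ast$ minimizes
\[
E_0(v)=\int_\Omega\av{W(D_yv)}-f\cdot\av v
\]
among $v\in L^r(\Omega;H)$ such that $\int_\Omega\av v\cdot\nabla q=0$ for all $q\in W^{1,r'}(\Omega)$. These minimizers exist and are unique by \eqref{W1} and Korn's inequality. Lemma~\ref{lemMult} below recovers $p^\ast$ and \eqref{darcy}. We extend $u^\ast$ by zero for $x\notin\Omega$.

\paragraph{The error.} With the unfolding $u^\sharp_\eps(x,y)=u^\eps(\eps\lfloor x/\eps\rfloor+\eps y)$, we set
\[
\E=\|V(D_yu^\sharp_\eps)-V(D_yu^\ast)\|_{L^2(\R^d\times Y)} .
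\]
Thus $u^\eps$ is compared, on each cell, with the flows $u^\ast(x,\cdot/\eps)$ for $x$ in that cell. If $r=2$, then $V$ is the identity.

\begin{theorem}\label{thmMain}
Let Assumptions~\ref{A1}--\ref{A3} hold and $f\in W^{1,r'}(\Omega)^d$. Define $\varpi_\eps$ in the following cases:
\begin{center}
\begin{tabular}{lll}
{\rm(A)} & regular law, $r\leqslant2$: & $\varpi_\eps=\eps$;\\
{\rm(B)} & regular law, $r>2$, $f\in W^{2,r'}(\Omega)^d$: & $\varpi_\eps=\eps$;\\
{\rm(C)} & any law, $r\leqslant2$: & $\varpi_\eps=\eps|\log\eps|$;\\
{\rm(D)} & any law, $r>2$: & $\varpi_\eps=\eps^{r'/2}$.
\end{tabular}
\end{center}
Then, for $\eps\leqslant\eps_0$,
\begin{equation}\label{mainest}
\E\leqslant C\sqrt{\varpi_\eps},\qquad \|u^\sharp_\eps-u^\ast\|_{L^r(\R^d;W^{1,r}(Y))}\leqslant C\varpi_\eps^{1/\max(2,r)} .
\end{equation}
In cases {\rm(A)} and {\rm(B)} we also have
\begin{equation}\label{presest}
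\inf_{c\in\R}\|p^\eps-p^\ast-c\|_{L^{r'}(\Omega^\eps\cap\{\ell>L\eps\})}\leqslant C\eps^{1/\max(2,r')} .
\end{equation}
The constants $\eps_0,L,C$ depend only on $\Omega$, $\Fp$, $c_0$, $W$ and the norm of $f$.
\end{theorem}

Integrating in $y$ shows that the cell averages of $u^\eps$ converge in $L^r$ to the filtration velocity $U$, at the second rate in \eqref{mainest}.

\begin{theorem}\label{thmSharp}
Let Assumptions~\ref{A1} and \ref{A3} hold, $\Omega=\{|x_1|+\dots+|x_d|<1\}$ and $f(x)=\alpha(-x_2,x_1,0,\dots,0)$, with $\alpha$ large enough. For every family $\Omega^\eps$ satisfying Assumption~\ref{A2}, there is $c>0$ such that, for small $\eps$,
\[
\E\geqslant c\sqrt\eps,\qquad \|D_yu^\sharp_\eps-D_yu^\ast\|_{L^r(\R^d\times Y)}\geqslant c\,\eps^{1/r}.
\]
\end{theorem}

\begin{remark}[what is sharp]
The bound on $\E$ is optimal in cases (A) and (B), and optimal up to $\sqrt{|\log\eps|}$ in case (C). We do not know whether the logarithm is necessary. We make no claim of optimality in case (D), for \eqref{presest}, or for the second bound in \eqref{mainest} when $r<2$.
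\end{remark}

\begin{remark}[on the pressure]\label{remP}
The wall layer is excluded from \eqref{presest} because Assumption~\ref{A2} allows closed cavities there. Suppose that every mean-zero $q\in L^r(\Omega^\eps)$ is the divergence of some $w\in W^{1,r}_0(\Omega^\eps)^d$ with $\|\eps\nabla w\|_{L^r}\leqslant C\|q\|_{L^r}$, as happens for isolated smooth obstacles kept away from the wall \cite{DFL}. Then \eqref{presres} below gives \eqref{presest} on all of $\Omega^\eps$ by duality. With a yield stress no such estimate can hold, since the pressure is not unique.
\end{remark}

\section{Auxiliary results}

We write $a\lesssim b$ for $a\leqslant Cb$, with $C$ as in Theorem~\ref{thmMain}, and $a\approx b$ if also $b\lesssim a$. The parameter $\eps$ is small, and $f$ is extended to $\R^d$ with the same Sobolev regularity. Assumption~\ref{A3} implies $W(A)\gtrsim|A|^r-C$, $0\in\partial W(0)$, and $|\sigma|\lesssim1+|B|^{r-1}$ for $\sigma\in\partial W(B)$.

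\paragraph{The mesh.} A cell $T$ is a closed cube of the grid $\eps\Z^d$. Its centre is $x_T$, and $T^\ast$ is the concentric cube of side $3\eps$. A cell is \emph{interior} if $\ell>c_0\eps$ on it; its fluid part is then $\F_T=T^\circ\cap\eps\Fp$. A face $F=T\cap T'$, $T'=T+\eps e_j$, is interior if both cells are; we then put $\F_F=(T\cup T')^\circ\cap\eps\Fp$. We denote by $\varphi_a$ the $\mathbb Q_1$ hat function of the node $a\in\eps\Z^d$, and by $\chi_T$ its translate centred at $x_T$. Set $c_1=c_0+2\sqrt d$, so that $\ell\leqslant c_1\eps$ on $T^\ast$ whenever $T$ is not interior.

\paragraph{Layers.} Let $L$ be a large constant. It is fixed by finitely many conditions below, which involve only $\Omega$ and $c_0$. The \emph{bulk layers} are
\[
\T_t=\{T:\ t\leqslant\ell(x_T)<2t\},\qquad t=2^kL\eps\lesssim1,\quad k=0,1,\dots
\]
The remaining cells meeting $\Omega$ form the \emph{wall layer} $\T_t$, to which we assign $t=L\eps/2$. Sums over $t$ run over all layers. The union $N_t$ of the cells of $\T_t$ has measure $\lesssim t$. We use the normalized norms
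\[
\|v\|_{q,t}=\Big(\frac1t\int_{N_t}|v|^q\Big)^{1/q}.
\]

\subsection{Basic inequalities and a cut-off at the wall}

\begin{lemma}[natural distance]\label{lemV}
Let $A,B$ be symmetric matrix fields on a measure space of mass $\lesssim1$, with $\|B\|_r\lesssim1$. For a weight $0\leqslant\eta\leqslant1$ put $X_\eta=\|\eta(V(A)-V(B))\|_2$.
\begin{enumerate}[(a)]
\item $\|A-B\|_r\lesssim X_1^{2/r}+X_1$, and the last term can be dropped if $r\geqslant2$.
\item If also $\|A\|_r\lesssim1$, then $\|\eta(A-B)\|_r\lesssim X_\eta^{\min(1,2/r)}$ and $X_1^2\lesssim\|A-B\|_r^{\min(2,r)}$. For a regular law, moreover, $\|\eta(S(A)-S(B))\|_{r'}\lesssim X_\eta^{\min(1,2/r')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\kappa+|A|+|B|$ and $\Delta=|V(A)-V(B)|$. It is well known that $\Delta^2\approx N^{r-2}|A-B|^2$, see \cite{DE}. Since $|A-B|\leqslant N$, we have pointwise
\begin{align*}
r\leqslant2:&\quad |A-B|\lesssim N^{1-r/2}\Delta,&\Delta^2&\lesssim|A-B|^r,&|S(A)-S(B)|^{r'}&\lesssim\Delta^2;\\
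r\geqslant2:&\quad |A-B|^r\lesssim\Delta^2,&\Delta^2&\lesssim N^{r-2}|A-B|^2,&|S(A)-S(B)|&\lesssim N^{r/2-1}\Delta .
\end{align*}
H\"older's inequality gives (b), and (a) for $r\geqslant2$. For $r<2$ it gives $\|A-B\|_r\lesssim X_1(1+\|A-B\|_r)^{1-r/2}$, which implies (a).
\end{proof}

\begin{lemma}[Korn--Poincar\'e inequality]\label{lemKorn}
If $w\in W^{1,r}(Y)^d$ vanishes outside $\F$, then $\|w\|_{W^{1,r}(Y)}+\|w\|_{L^r(\partial Y)}\lesssim\|Dw\|_{L^r(Y)}$. If $w\in\mathcal Z_\eps$, then $\|w\|_{r,t}+\|\eps\nabla w\|_{r,t}\lesssim\|\eps Dw\|_{r,t}$ in every layer.
\end{lemma}

\begin{proof}
On a cube, Korn's inequality bounds the $W^{1,r}$ distance from $w$ to the rigid motions by $\|Dw\|_{L^r}$. A rigid motion is controlled by its values on a ball, where $w$ vanishes. This gives the first claim and, by scaling, the second on interior cells. Any other cell meeting $\Omega$ lies in a cube of side $C\eps$ that contains a ball of radius $\approx\eps$ outside $\Omega$, by the exterior cone condition. We argue on these cubes. They overlap boundedly and, for $L$ large, meet $\Omega$ only within the wall layer.
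\end{proof}

\paragraph{Face fields.} On a bounded connected Lipschitz domain, the divergence has a bounded linear right inverse from the mean-zero $L^r$ functions to $W^{1,r}_0$, the Bogovski\u{\i} operator \cite[Section III.3]{Galdi}. Following \cite{Loz}, we fix $\Phi_j\in W^{1,r}_0(\F^{(j)})^d$ with $\Div\Phi_j=(\mathbf 1_\F-\mathbf 1_{\F+e_j})/|\F|$. By scaling, each interior face $F=T\cap T'$ carries a field $\Phi_F\in W^{1,r}_0(\F_F)^d$ with
\begin{equation}\label{PhiF}
\Div\Phi_F=\frac{\mathbf 1_{\F_T}}{|\F_T|}-\frac{\mathbf 1_{\F_{T'}}}{|\F_{T'}|},\qquad \|\nabla\Phi_F\|_{L^r}\lesssim\eps^{-d+d/r}.
\end{equation}
The periodization $w^j=\sum_{k\in\Z^d}\Phi_j(\cdot-k)$ belongs to $H$, and $\av{w^j}=-\int y\Div\Phi_j=e_j$. Integrating $\Div(y_jw)$ over $Y$ also shows that
\begin{equation}\label{flux}
\int_{\partial Y\cap\{y_j=0\}}w_j=\int_{\partial Y\cap\{y_j=1\}}w_j=\av{w}_j\qquad\text{for }w\in H .
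\end{equation}

\paragraph{Changes of variables.} By \cite[Lemma 2.1]{EG}, there are $\mathbf j\in C_c^\infty(\R^d)^d$ with $|\mathbf j|\leqslant1$ and $c_\Omega>0$ such that, for small $h>0$, the diffeomorphism $\Theta_h=\mathrm{id}-h\mathbf j$ satisfies
\begin{equation}\label{shrink}
\{\ell>h\}\subset\Theta_h(\Omega)\subset\{\ell\geqslant c_\Omega h\}.
\end{equation}
(The first inclusion follows from $|\mathbf j|\leqslant1$.) If $\Psi-\mathrm{id}$ has Lipschitz constant at most $\frac12$ and $U\in L^r(\R^d)^d$ is divergence-free, then so is the Piola transform $\adj(\nabla\Psi)\,U\circ\Psi$. Indeed, its integral against $\nabla\zeta$ equals $\int U\cdot\nabla(\zeta\circ\Psi^{-1})$.

\begin{lemma}[solenoidal cut-off]\label{lemCut}
There is $L_0=L_0(\Omega)$ with the following property. Let $U\in L^r(\R^d)^d$ be divergence-free and vanish outside $\Omega$, and let $t$ be small. Then there is a divergence-free $U^\circ$ such that $U^\circ=0$ on $\{\ell\leqslant t\}$, $U^\circ=U$ on $\{\ell\geqslant L_0t\}$, and
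\[
\int_{\Omega_{L_0t}}|U^\circ|^q\lesssim\int_{\Omega_{2L_0t}}|U|^q,\qquad q\in\{1,r\}.
\]
\end{lemma}

\begin{proof}
Let $h=2t/c_\Omega$. Take $0\leqslant\eta\leqslant1$ equal to $1$ on $\{\ell\leqslant t\}$ and to $0$ on $\{\ell\geqslant L_0t\}$, with $|\nabla\eta|\leqslant2/(L_0t)$. Put $\Psi=\mathrm{id}+\eta(\Theta_h^{-1}-\mathrm{id})$. Then $|\Psi-\mathrm{id}|\leqslant h$, and $|\nabla\Psi-\mathrm I|\leqslant\frac12$ if $L_0$ is large and $t$ is small. By \eqref{shrink}, $\Psi$ maps $\{\ell\leqslant t\}$ outside $\Omega$. Let $U^\circ$ be the Piola transform of $U$.
\end{proof}

\subsection{Regularity of the two-scale solution}

From now on $B=D_yu^\ast$ and $U=\av{u^\ast}$.

\begin{lemma}[stress and pressures]\label{lemMult}
There are $\sigma,\pi\in L^{r'}(\Omega\times Y)$ and $p^\ast\in W^{1,r'}(\Omega)$ such that $\sigma\in\partial W(B)$ a.e.\ and, with $\xi=f-\nabla p^\ast$ and $\tau=\sigma-\pi\mathrm I$,
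\begin{equation}\label{cellweak}
\av{\tau(x,\cdot):\nabla w}=\xi(x)\cdot\av w
\end{equation}
for a.e.\ $x$ and all periodic $w\in W^{1,r}$ vanishing outside $\Fp$. Both $\xi(x)$ and $\pi(x,\cdot)$ are images of $\sigma(x,\cdot)$ under fixed bounded linear maps on $L^{r'}(Y)$. In particular $u^\ast(x,\cdot)=w_{\xi(x)}$, and \eqref{darcy} holds.
\end{lemma}

\begin{proof}
The functional $\iint W$ is convex and continuous on $L^r$. By subdifferential calculus \cite{ET}, there is $\sigma\in L^{r'}$ with $\sigma\in\partial W(B)$ a.e.\ and $\int_\Omega\av{\sigma:D_yv}=\int_\Omega f\cdot\av v$ for all admissible $v$. Define $\xi_j(x)=\av{\sigma(x,\cdot):Dw^j}$. Testing with $\zeta(x)w(y)$, where $w\in H$ has mean zero, gives $\av{\sigma:Dw}=\xi\cdot\av w$ for all $w\in H$ and a.e.\ $x$.

Testing with $\sum_jU'_j(x)w^j(y)$ shows that $f-\xi$ annihilates every $U'\in L^r(\Omega)^d$ that annihilates the closed subspace $\nabla W^{1,r'}(\Omega)$. Hence $f-\xi=\nabla p^\ast$.

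Finally, let $\mathcal B$ be the Bogovski\u{\i} operator of $\F$. Define $\pi$, of mean zero on $\F$ and zero elsewhere, by $\av{\pi q}=\av{\sigma:D\mathcal Bq}-\xi\cdot\av{\mathcal Bq}$ for mean-zero $q\in L^r(\F)$. Then \eqref{cellweak} holds because $w-\mathcal B\Div w\in H$.
\end{proof}

We fix these objects. For a regular law, $\sigma=S(B)$ and $\nabla p^\ast$ are unique. We extend $\sigma,\pi,\tau,\xi$ and $U$ by zero for $x\notin\Omega$. Then \eqref{cellweak} and $\sigma\in\partial W(B)$ hold for a.e.\ $x\in\R^d$, and $\Div U=0$ in $\R^d$.

\begin{lemma}[strip estimate]\label{lemStrip}
For all $t>0$,
\[
\int_{\Omega_t}\av{|B|^r}+|U|^r+\av{|\sigma|^{r'}}+\av{|\pi|^{r'}}+|\xi|^{r'}+|f|^{r'}+|\nabla p^\ast|^{r'}\lesssim t .
\]
\end{lemma}

\begin{proof}
Since $E_0(u^\ast)\leqslant0$, the integral over $\Omega$ is bounded, so we may take $t$ small. We have $\int_{\Omega_t}|f|^{r'}\lesssim t$ because $|f|^{r'}\in W^{1,1}$. From $\av{W(B)}\leqslant\xi\cdot U$ and Lemma~\ref{lemKorn} we get $\av{|B|^r}\lesssim1+|\xi|^{r'}$. It is therefore enough to treat $|\xi|^{r'}$.

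Let $\Lambda(\zeta)=\sup_{w\in H}\big(\zeta\cdot\av w-\av{W(Dw)}\big)$. This function is convex and nonnegative. Lemma~\ref{lemKorn} and the competitors spanned by the $w^j$ give $c|\zeta|^{r'}-C\leqslant\Lambda(\zeta)\leqslant C(1+|\zeta|^{r'})$. Hence
\[
|\Lambda(\zeta)-\Lambda(\zeta')|\lesssim(1+|\zeta|+|\zeta'|)^{r'-1}|\zeta-\zeta'| .
\]
As $U\in\partial\Lambda(\xi)$ and $U$ annihilates gradients, $\int_\Omega\Lambda(\xi)\leqslant\int_\Omega\Lambda(f-\nabla q)$ for every $q\in W^{1,r'}(\Omega)$. Take $q=p^\ast\circ\Theta_h$. Then
\[
f-\nabla q-\xi\circ\Theta_h=f-f\circ\Theta_h+h(\nabla\mathbf j)^T(\nabla p^\ast)\circ\Theta_h
\]
has norm $\lesssim h$ in $L^{r'}(\Omega)$, and the Jacobian of $\Theta_h$ is $1+O(h)$. Therefore
\[
\int_\Omega\Lambda(\xi)\leqslant\int_{\Theta_h(\Omega)}\Lambda(\xi)+Ch .
\]
By \eqref{shrink} this gives $\int_{\Omega_{c_\Omega h}}\Lambda(\xi)\lesssim h$.
\end{proof}

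The basic quantity in the slow variable is
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma(x,x')&=\big\langle(\sigma(x,\cdot)-\sigma(x',\cdot)):(B(x,\cdot)-B(x',\cdot))\big\rangle\\
&=(\xi(x)-\xi(x'))\cdot(U(x)-U(x'))\ \gtrsim\ \big\langle|V(B(x,\cdot))-V(B(x',\cdot))|^2\big\rangle .
\end{aligned}
\end{equation}
The second equality follows from \eqref{cellweak}, and the inequality from \eqref{W1}.

\begin{lemma}[difference quotients]\label{lemDiff}
For $t\lesssim1$ and $|h|\leqslant t/8$,
\[
\frac1t\int_{\{t/2\leqslant\ell\leqslant3t\}}\Gamma(x,x+h)\,dx\lesssim
\begin{cases}(|h|/t)^2&\text{in cases {\rm(A), (B), (C)}},\\ (|h|/t)^{r'}&\text{in case {\rm(D)}}.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\Delta_hv=v(\cdot+h)-v$ and $m=|h|/t$. Take a smooth $0\leqslant\eta\leqslant1$, equal to $1$ on $\{t/2\leqslant\ell\leqslant3t\}$ and supported in $\{t/3<\ell<4t\}$, with $|\nabla^k\eta|\lesssim t^{-k}$ for $k=1,2$. In this proof, integrals and norms refer to the measure $dx/t$ (times $dy$). All functions are evaluated within distance $2|h|$ of the support of $\eta$, hence in $\Omega_{5t}$. There the quantities of Lemma~\ref{lemStrip} have norms $\lesssim1$. Also $\|\Delta_hf\|_{r'}\lesssim|h|t^{-1/r'}\lesssim m$.

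Put $X^2=\int\eta^2\,\Gamma(x,x+h)$. By \eqref{Gamma} and $\Div U=0$,
\begin{equation}\label{cacc}
X^2=\int G\cdot\Delta_hU,\qquad G=\eta^2\Delta_hf+\Delta_hp^\ast\,\nabla(\eta^2).
\end{equation}
Since $\|\Delta_hp^\ast\|_{r'}\lesssim|h|$ on the support of $\eta$, Lemmas~\ref{lemKorn} and \ref{lemV}(b) give
\[
X^2\lesssim m\|\eta\Delta_hU\|_r\lesssim m\|\eta\Delta_hB\|_r\lesssim mX^{\min(1,2/r)} .
\]
This settles cases (A), (C) and (D).

In case (B) we write \eqref{cacc} as $X^2=\int\Delta_{-h}G\cdot U$, so that $X^2\lesssim\|\Delta_{-h}G\|_{r'}$. As $f\in W^{2,r'}$, we have $\|\Delta_{-h}(\eta^2\Delta_hf)\|_{r'}\lesssim m^2$. The second part of $G$ is $\int_0^1G_\zeta\,d\zeta$, with $G_\zeta(x)=(h\cdot\nabla p^\ast(x+\zeta h))\nabla(\eta^2)(x)$. Setting $\tilde x=x-h+\zeta h$, we have
\begin{align*}
\Delta_{-h}G_\zeta(x)&=(h\cdot\nabla p^\ast(\tilde x))\nabla(\eta^2)(x-h)-(h\cdot\nabla p^\ast(\tilde x+h))\nabla(\eta^2)(x)\\
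&=-2\big(h\cdot\Delta_h\nabla p^\ast(\tilde x)\big)(\eta\nabla\eta)(\tilde x)+O(m^2)\big(|\nabla p^\ast(\tilde x)|+|\nabla p^\ast(\tilde x+h)|\big).
\end{align*}
By Lemmas~\ref{lemMult} and \ref{lemV}(b), $\|\eta\Delta_h\nabla p^\ast\|_{r'}\lesssim m+\|\eta\Delta_h\sigma\|_{r'}\lesssim m+X$. Thus $X^2\lesssim mX+m^2$, and $X\lesssim m$.
\end{proof}

\subsection{Interpolation on graded patches}

Let $\theta=\frac12\min(r,r')$ in cases (A) and (B), and $\theta=\frac12$ in cases (C) and (D). Define
\[
\delta(x)=\eps^\theta(\ell(x)+\eps)^{1-\theta},\qquad x\in\R^d .
\]
Since $\frac12\leqslant\theta\leqslant1$, we have $\eps\leqslant\delta\leqslant\sqrt{\eps(\ell+\eps)}$ and $|\nabla\delta|\leqslant\frac12$. Fix an even probability density $\rho\in C_c^\infty(\{|z|<1\})$ and set
\[
\Psi_z(x)=x+\delta(x)z,\qquad MG(x,y)=\int\rho(z)\,G(\Psi_z(x),y)\,dz .
\]
A node $a$ is \emph{active} if its $2^d$ cells are interior. For $G(x,y)$ periodic in $y$ and zero for $x\notin\Omega$, let $G_a=MG(a,\cdot)$ at active nodes and $G_a=0$ at the others. The interpolant is
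\begin{equation}\label{defI}
IG(x)=\sum_a\varphi_a(x)\,G_a(x/\eps)=\int G(x',x/\eps)\,d\nu_x(x').
\end{equation}
Here $\nu_x=\sum_a\varphi_a(x)\nu_a$ is a probability measure. For active $a$, $\nu_a$ is the image of $\rho\,dz$ under $z\mapsto\Psi_z(a)$. For the other nodes, $\nu_a$ is a Dirac mass at a fixed point outside $\overline\Omega$. We write
\[
\M_t[g]=\frac1t\int_{N_t}\int g(x,x')\,d\nu_x(x')\,dx .
\]

To the layer $t$ we attach three numbers:
\[
\mu=\eps/t,\qquad s=\mu^\theta,\qquad\lambda=\mu^{1-\theta},\qquad\text{so that}\quad \lambda s=\mu,\quad s\leqslant\lambda .
\]
On $T^\ast$, $T\in\T_t$, we have $\delta\approx st=\eps/\lambda$ and $|\nabla\delta|\lesssim s$. In the wall layer $\mu\approx s\approx\lambda\approx1$.

Let $\omega_T$ be the ball of centre $x_T$ and radius $4\sqrt d\,\delta(x_T)$. It contains $\Psi_z(x)$ for $x\in T^\ast$ and $|z|\leqslant1$. For $x\in T$, the active part of $\nu_x$ has density $\lesssim|\omega_T|^{-1}\mathbf 1_{\omega_T}$. Moreover,
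\begin{equation}\label{overlap}
\sum_{T\in\T_t}\eps^d|\omega_T|^{-1}\mathbf 1_{\omega_T}\lesssim\mathbf 1_{\{\ell\leqslant Ct\}} .
\end{equation}
We take $L$ so large that, for $T$ in a bulk layer, all vertices of $T$ are active and the radius of $\omega_T$ is at most $t/16$. For such cells and layers put
\[
(\osc_TG)^q=\fint_{\omega_T}\fint_{\omega_T}\av{|G(x,\cdot)-G(x',\cdot)|^q}\,dx\,dx',\qquad
(\osc_tG)^q=\frac{\eps^d}t\sum_{T\in\T_t}(\osc_TG)^q .
\]
The exponent is $q=r$ for velocities and strain rates, and $q=r'$ for stresses and forces.

\begin{lemma}[interpolation]\label{lemInterp}
\begin{enumerate}[(a)]
\item If $\int_{\Omega_t}\av{|G|^q}\lesssim t$ for all $t$, then in every layer
\[
\M_t\big[|G(x',x/\eps)|^q\big]+\|IG\|_{q,t}+\Big\|\eps\sum_a|\nabla\varphi_a|\,|G_a(\cdot/\eps)|\Big\|_{q,t}\lesssim1 .
\]
\item If $T$ is in a bulk layer and $x,\tilde x\in T^\ast$, then $\|MG(x,\cdot)-MG(\tilde x,\cdot)\|_{L^q(Y)}\lesssim\lambda\osc_TG$. Consequently, $\|\eps\sum_a\partial_j\varphi_a\,G_a(\cdot/\eps)\|_{q,t}\lesssim\lambda\osc_tG$ in bulk layers.
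\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Jensen's inequality, the bound on the densities, and \eqref{overlap}. For (b), $MG(x,\cdot)$ is the integral of $G(x',\cdot)$ against the kernel $\delta(x)^{-d}\rho((x'-x)/\delta(x))$. The difference of the kernels at $x$ and $\tilde x$ is supported in $\omega_T$, has integral zero, and is bounded by $C\eps\delta^{-d-1}\approx\lambda|\omega_T|^{-1}$. This proves the first claim. For the second, use $\sum_a\nabla\varphi_a=0$ to replace $G_a$ by $G_a-G_b$, where $b$ is a fixed vertex of $T$.
\end{proof}

\begin{lemma}[oscillations]\label{lemOsc}
In a bulk layer, let
\[
\Gamma_t=\frac{\eps^d}t\sum_{T\in\T_t}\Big(\fint_{\omega_T}\fint_{\omega_T}\Gamma+\fint_T\fint_{\omega_T}\Gamma\Big).
\]
Then, up to constants, the following upper bounds hold:
\[
\begin{array}{l|cccc}
&\rm(A)&\rm(B)&\rm(C)&\rm(D)\\\hline
\Gamma_t&s^2&s^2&s^2&s^{r'}\\
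\osc_tB&s&s^{2/r}&s&s^{r'/r}\\
\osc_t\sigma+\osc_t\tau+\osc_t\xi&s^{2/r'}&s&1&1
\end{array}
\]
\end{lemma}

\begin{proof}
Write the second variable of $\Gamma$ as $x+h$, where $|h|\leqslant\min(Cst,t/8)$. By \eqref{overlap}, $\Gamma_t$ is bounded by a multiple of an average over such $h$ of the integral in Lemma~\ref{lemDiff}. This gives the first row. For the other two, apply Lemma~\ref{lemV}(b) and \eqref{Gamma} to the measure defining $\osc_t$; the norms required are bounded by Lemma~\ref{lemStrip}. The entries equal to $1$ come from Lemma~\ref{lemStrip} alone. Finally, $\tau$ and $\xi$ depend linearly and boundedly on $\sigma$.
\end{proof}

\subsection{An inf-sup condition in $L^r$}

The next lemma is an $L^r$ version of the pressure estimates of \cite{Loz}. For $q$ defined on the fluid parts of the interior cells, let $q_T=\fint_{\F_T}q$ and
\[
\tn q^{r'}=\eps^d\sum_{F=T\cap T'}|q_T-q_{T'}|^{r'}+\sum_T\|q-q_T\|^{r'}_{L^{r'}(\F_T)},
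\]
where the sums run over interior faces and cells.

\begin{lemma}\label{lemInfSup}
Suppose that $|\int q\Div w|\leqslant N\|\eps\nabla w\|_{L^r}$ for every sum $w$ of fields in the spaces $W^{1,r}_0(\F_F)^d$ and $W^{1,r}_0(\F_T)^d$. Then $\tn q\lesssim\eps N$ and, if $L$ is large,
\[
\inf_{c\in\R}\|q-c\|_{L^{r'}(\Omega^\eps\cap\{\ell>L\eps\})}\lesssim N .
\]
\end{lemma}

\begin{proof}
Take $w=\eps^d\sum_F|q_T-q_{T'}|^{r'-2}(q_T-q_{T'})\Phi_F$. By \eqref{PhiF}, $\int q\Div w$ is the first sum in $\tn q^{r'}$, and $\|\nabla w\|^r_{L^r}$ is bounded by a multiple of that sum. For the second sum, take on each $\F_T$ the Bogovski\u{\i} field of $|q-q_T|^{r'-2}(q-q_T)$ minus its mean; the same two properties hold. Hence $\tn q\lesssim\eps N$.

Let $\Omega'=\Theta_h(\Omega)$ with $h=c_1\eps/c_\Omega$, and $\bar q=\sum_Tq_T\chi_T$. By \eqref{shrink}, the cells contributing to $\bar q$ at a point of $\Omega'$ form a block of interior cells. Therefore
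\[
\|\eps\nabla\bar q\|_{L^{r'}(\Omega')}+\|q-\bar q\|_{L^{r'}(\Omega'\cap\Omega^\eps)}\lesssim\tn q .
\]
The Poincar\'e constant of $\Omega'$ is bounded uniformly in $\eps$, and $\Omega'\supset\{\ell>h\}$. The claim follows for $L\geqslant c_1/c_\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}}

We construct an admissible velocity $\tilde u$ close to $Iu^\ast$, show that $I\sigma$ is almost in equilibrium, and insert both into the minimality of $u^\eps$.

\paragraph{A solenoidal reference field.} Let $U^\circ$ be given by Lemma~\ref{lemCut} with $t=(2c_1+1)\eps$. We take $L$ so large that $U^\circ=U$ on $\omega_T$ for all bulk cells. Since $\adj\nabla\Psi_z=(1+z\cdot\nabla\delta)\mathrm I-z\otimes\nabla\delta$, the field
\[
U^\natural=\int\rho(z)\big((1+z\cdot\nabla\delta)\mathrm I-z\otimes\nabla\delta\big)\,U^\circ\circ\Psi_z\,dz
\]
is an average of Piola transforms, hence divergence-free. It vanishes on $T^\ast$ if $T$ is not interior, because there $\ell+\delta\leqslant(2c_1+1)\eps$. For every cell, $|U^\natural|\lesssim\fint_{\omega_T}|U^\circ|$ on $T^\ast$. For a bulk cell, $\int\rho(z)z\,dz=0$ allows us to subtract a constant from $U$ in the terms containing $\nabla\delta$. With Lemma~\ref{lemKorn} this gives
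\begin{equation}\label{Unat}
|U^\natural-MU|\lesssim s\,\osc_TB\qquad\text{on }T^\ast .
\end{equation}

\paragraph{Correction of the face fluxes.} The field $v=Iu^\ast$ belongs to $\mathcal Z_\eps$ and vanishes on the cells that are not interior. For a face $F=T\cap(T+\eps e_j)$, let $\psi_F$ equal $-\eps\partial_j\chi_T$ where $x_j>(x_T)_j$, and zero elsewhere. Then $\psi_F\geqslant0$, $\int\psi_F=\eps^d$, and $\psi_F$ is supported in $T^\ast\cap(T+\eps e_j)^\ast$. Set
\[
J_F=\int_Fv_j-\frac1\eps\int U^\natural_j\,\psi_F .
\]
Both terms vanish unless $F$ is interior. If $F_j^\pm$ are the two faces of $T$ normal to $e_j$, then $\eps\partial_j\chi_T=\psi_{F_j^-}-\psi_{F_j^+}$. Hence $\int U^\natural\cdot\nabla\chi_T=0$ gives
\[
\sum_j\big(J_{F_j^+}-J_{F_j^-}\big)=\int_T\Div v .
\]
Let $z_1=\sum_FJ_F\Phi_F$. By \eqref{PhiF}, $\Div(v-z_1)$ has mean zero on each $\F_T$. Let $z_2$ be the sum of its Bogovski\u{\i} fields on the sets $\F_T$. Then
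\[
\tilde u=v-z_1-z_2\in\mathcal Z_\eps,\qquad\Div\tilde u=0 .
\]

Put $\tilde A=\eps D\tilde u$ and $Z=\tilde A-IB$. We claim that
\begin{equation}\label{Zest}
\|Z\|_{r,t}\lesssim\lambda\osc_tB\quad\text{in bulk layers},\qquad\|Z\|_{r,t}\lesssim1\quad\text{in the wall layer}.
\end{equation}
Let $g=\eps\sum_au^\ast_a(\cdot/\eps)\otimes\nabla\varphi_a$. Then $\eps Dv-IB$ is the symmetric part of $g$, and $\eps\Div v$ is its trace. By \eqref{PhiF} and the scaled Bogovski\u{\i} bound, on every cell
\[
\Big(\fint_T|Z|^r\Big)^{1/r}\lesssim\Big(\fint_T|g|^r\Big)^{1/r}+\max_{F\subset\partial T}\eps^{1-d}|J_F| .
\]
Let $T$ be a bulk cell and $b$ one of its vertices. For any vertex $a$ of $T$ we have $u^\ast_a-u^\ast_b\in H$, so Lemmas~\ref{lemKorn} and \ref{lemInterp}(b) give
\[
\|u^\ast_a-u^\ast_b\|_{L^r(Y)}+\|u^\ast_a-u^\ast_b\|_{L^r(\partial Y)}\lesssim\lambda\osc_TB .
\]
This bounds the term in $g$. By \eqref{flux}, it also shows that $\fint_Fv_j$ differs from $(MU)_j(b)$ by $O(\lambda\osc_TB)$. So does $\eps^{-d}\int U^\natural_j\psi_F$, by \eqref{Unat}, Lemma~\ref{lemInterp}(b) and $s\leqslant\lambda$. Thus $\eps^{1-d}|J_F|\lesssim\lambda\osc_TB$, and the first bound in \eqref{Zest} follows. In the wall layer we estimate each term separately, which gives
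\[
\fint_T|Z|^r\lesssim\fint_{\omega_T}\av{|B|^r}+|U^\circ|^r .
\]
We conclude by \eqref{overlap} and Lemmas~\ref{lemCut} and \ref{lemStrip}.

\paragraph{The residual of the stress.} Let $\eta=\min(1,(\ell/\eps-2)_+)$ and $P=p^\ast+\eta(Mp^\ast-p^\ast)$. On the support of $\eta$ we have $\delta<\ell$, so $P\in W^{1,r'}(\Omega)$ is well defined. There
\begin{equation}\label{Mp}
\begin{gathered}
\nabla Mp^\ast=M\nabla p^\ast+\nabla\delta\int\rho(z)\,z\cdot(\nabla p^\ast)\circ\Psi_z\,dz,\\
|Mp^\ast-p^\ast|\leqslant\delta\int\rho(z)\int_0^1|\nabla p^\ast|\circ\Psi_{\zeta z}\,d\zeta\,dz .
\end{gathered}
\end{equation}
The maps $\Psi_z$ are uniformly bi-Lipschitz. Hence $\|P-p^\ast\|_{L^{r'}(\Omega)}\lesssim\sqrt\eps$, and Lemma~\ref{lemStrip} gives $\|\nabla P\|_{r',t}\lesssim1$ in the wall layer.

The pair $(\tau_a,\xi_a)$ satisfies \eqref{cellweak}, by linearity. Let $w\in\mathcal Z_\eps$. For an active node $a$, we test with the periodization of $(\varphi_aw)(\eps\,\cdot)$ and obtain
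\[
\int\tau_a(\cdot/\eps):\eps\nabla(\varphi_aw)=\int\xi_a\cdot\varphi_aw .
\]
Summing over $a$ and integrating $\nabla P$ by parts yields
\begin{equation}\label{res}
\int I\sigma:\eps Dw-\int(P+\eps I\pi)\Div w=\int(f-R)\cdot w,
\end{equation}
where
\[
R=f-\nabla P-I\xi+\eps\sum_a\tau_a(\cdot/\eps)\nabla\varphi_a\quad\text{in }\Omega,\qquad R=0\quad\text{outside }\Omega .
\]
In the wall layer, $\|R\|_{r',t}\lesssim1$ by Lemma~\ref{lemInterp}(a). In a bulk layer $P=Mp^\ast$, and \eqref{Mp} gives
\[
R=(f-Mf)-\nabla\delta\int\rho(z)\,z\cdot(f-\xi)\circ\Psi_z\,dz+(M\xi-I\xi)+\eps\sum_a\tau_a(\cdot/\eps)\nabla\varphi_a .
\]
We estimate the terms in $\|\cdot\|_{r',t}$. The first is $\lesssim st\cdot t^{-1/r'}\lesssim s$. In case (B) it is $\lesssim s^2$, since $f\in W^{2,r'}$ and $\rho$ is even. The second is $\lesssim s(s+\osc_t\xi)$, because $\int\rho(z)z\,dz=0$. The last two are $\lesssim\lambda(\osc_t\xi+\osc_t\tau)$, by Lemma~\ref{lemInterp}(b).

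We now use Lemma~\ref{lemOsc}. The exponent $\theta$ was chosen so that $\lambda s^{2/r'}=s$ in case (A), $\lambda s^{2/r}=s$ in case (B), and $\lambda=s$ in cases (C) and (D). We obtain the first two rows of the following table of upper bounds; the last row defines $\beta$.
\begin{equation}\label{table}
\begin{array}{l|cccc}
&\rm(A)&\rm(B)&\rm(C)&\rm(D)\\\hline
\|Z\|_{r,t}&\mu&\mu^{r'/2}&\mu&\mu^{r'/2}\\
\|R\|_{r',t}&\mu^{r/2}&\mu&\mu^{1/2}&\mu^{1/2}\\\hline
\beta&r&r'&1&r'/2
\end{array}
\end{equation}
These bounds also hold in the wall layer, where $\mu\approx1$. In all four cases,
\begin{equation}\label{beta}
\Gamma_t\lesssim\mu^\beta,\qquad\|R\|_{r',t}^{\min(2,r')}\lesssim\mu^\beta,\qquad\sum_tt\mu^\beta=\eps^\beta\sum_tt^{1-\beta}\lesssim\varpi_\eps .
\end{equation}
The last sum is dyadic. It is dominated by $t\approx\eps$ if $\beta>1$ and by $t\approx1$ if $\beta<1$. If $\beta=1$, its $O(|\log\eps|)$ terms are equal.

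\paragraph{The duality gap.} For a pair $(x,x')$, write $B'=B(x',x/\eps)$ and $\sigma'=\sigma(x',x/\eps)$, and define
\[
b(A)=W(A)-W(B')-\sigma':(A-B')\geqslant c\,|V(A)-V(B')|^2 .
\]
We claim that, in every layer,
\begin{equation}\label{gap}
G_t:=\M_t[b(\tilde A)]\lesssim\mu^\beta .
\end{equation}
In the wall layer this follows from \eqref{Zest} and Lemma~\ref{lemInterp}(a). Consider a bulk layer, and let $B'',\sigma''$ be the values at a second point $x''$. By \eqref{defI} and convexity,
\[
b(IB)\leqslant\int b(B'')\,d\nu_x(x'')\leqslant\int(\sigma''-\sigma'):(B''-B')\,d\nu_x(x'').
\]
The last integrand is nonnegative. We may therefore bound both copies of $\nu_x$ by $C|\omega_T|^{-1}\mathbf 1_{\omega_T}$ and then integrate over $x\in T$. This gives $\M_t[b(IB)]\lesssim\Gamma_t$.

It remains to pass from $IB$ to $\tilde A=IB+Z$. For a regular law, $b(A)\leqslant(S(A)-S(B')):(A-B')\lesssim|V(A)-V(B')|^2$. Hence $b(\tilde A)\lesssim b(IB)+|V(\tilde A)-V(IB)|^2$, and Lemma~\ref{lemV}(b) gives
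\[
G_t\lesssim\Gamma_t+\|Z\|_{r,t}^{\min(2,r)}\qquad\text{in cases (A), (B)}.
\]
For any law, $|b(\tilde A)-b(IB)|\lesssim(1+|\tilde A|+|IB|+|B'|)^{r-1}|Z|$. H\"older's inequality then gives
\[
G_t\lesssim\Gamma_t+\|Z\|_{r,t}\qquad\text{in cases (C), (D)}.
\]
Now \eqref{gap} follows from \eqref{table} and \eqref{beta}.

\paragraph{The velocity.} Let $A^\eps=\eps Du^\eps$, $e=u^\eps-\tilde u$ and $m_t=\M_t[b(A^\eps)]$. The minimality of $u^\eps$, and \eqref{res} with the divergence-free field $w=e$, give
\[
0\leqslant E_\eps(\tilde u)-E_\eps(u^\eps)=\int\Big(W(\tilde A)-W(A^\eps)+I\sigma:(A^\eps-\tilde A)\Big)+\int R\cdot e .
\]
By \eqref{defI}, the first integral equals $\sum_tt(G_t-m_t)$. Therefore
\begin{equation}\label{energy}
\sum_tt\,m_t\leqslant\sum_tt\,G_t+\sum_tt\,\|R\|_{r',t}\|e\|_{r,t}.
\end{equation}
Use Lemma~\ref{lemKorn}, and then Lemma~\ref{lemV}(a) for the measure defining $\M_t$ and the pairs $(A^\eps,B')$ and $(\tilde A,B')$. We get
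\[
\|e\|_{r,t}\lesssim\|A^\eps-\tilde A\|_{r,t}\lesssim(m_t+G_t)^{1/r}+(m_t+G_t)^{1/2},
\]
where the last term is absent if $r\geqslant2$. Since $\|R\|_{r',t}\lesssim1$, Young's inequality yields
\[
\|R\|_{r',t}\|e\|_{r,t}\leqslant\tfrac12(m_t+G_t)+C\|R\|_{r',t}^{\min(2,r')} .
\]
Inserting this in \eqref{energy} and using \eqref{beta} and \eqref{gap}, we obtain
\begin{equation}\label{core}
\iint|V(A^\eps)-V(B')|^2\,d\nu_x(x')\,dx\lesssim\sum_tt\,m_t\lesssim\varpi_\eps .
\end{equation}

By the definition of the unfolding,
\[
\E^2=\sum_T\fint_T\int_T|V(A^\eps(x))-V(B(x'',x/\eps))|^2\,dx\,dx'' .
\]
We insert $V(B')$ and average with respect to $\nu_x$. One resulting term is \eqref{core}. The other involves $|V(B')-V(B'')|^2$. It contributes $O(t\Gamma_t)$ in a bulk layer, by \eqref{Gamma}, and $O(\eps)$ in the wall layer, by Lemma~\ref{lemStrip}. Thus $\E^2\lesssim\varpi_\eps$.

Lemma~\ref{lemV}(a) now gives $\|D_y(u^\sharp_\eps-u^\ast)\|_{L^r}\lesssim\varpi_\eps^{1/\max(2,r)}$. On interior cells, Lemma~\ref{lemKorn} upgrades this to the norm of $W^{1,r}(Y)$. In the wall layer we apply Lemma~\ref{lemKorn} to $u^\eps$ and $u^\ast$ separately. By Lemma~\ref{lemStrip} this adds only $O(\eps^{1/r})$, and \eqref{mainest} follows.

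\paragraph{The pressure.} Consider cases (A) and (B), and let $q=p^\eps-P-\eps I\pi$. On each Lipschitz domain $\F_F$ or $\F_T$, the pressure $p^\eps$ belongs to $L^{r'}$, and the weak form of \eqref{micro} holds for test fields in $W^{1,r}_0$. Subtracting \eqref{res} gives
\begin{equation}\label{presres}
\int q\Div w=\int(S(A^\eps)-I\sigma):\eps Dw-\int R\cdot w .
\end{equation}
Since $E_\eps(u^\eps)\leqslant0$, we have $\|A^\eps\|_{L^r}\lesssim1$. Jensen's inequality, Lemma~\ref{lemV}(b) and \eqref{core} then give
\[
\|S(A^\eps)-I\sigma\|_{L^{r'}}\lesssim\eps^{1/\max(2,r')} .
\]
By \eqref{table}, $\|R\|^{r'}_{r',t}$ is bounded by a power of $\mu$ with exponent larger than $1$. Summing over the layers, $\|R\|_{L^{r'}}\lesssim\eps^{1/r'}$. As $\|w\|_{L^r}\lesssim\|\eps\nabla w\|_{L^r}$, Lemma~\ref{lemInfSup} applies with $N\lesssim\eps^{1/\max(2,r')}$. Finally $\|P-p^\ast\|_{L^{r'}}+\|\eps I\pi\|_{L^{r'}}\lesssim\sqrt\eps$, and \eqref{presest} is proved. \hfill$\Box$

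\section{Proof of Theorem~\ref{thmSharp}}

\paragraph{The limit flow does not vanish at the wall.} For $0<\gamma\leqslant1$, let $E(\gamma)$ be the minimum of the two-scale energy on $\gamma\Omega$. The field $f$ is not a gradient, so there is a divergence-free $U'\in C_c^\infty(\Omega)^d$ with $\int f\cdot U'>0$. The competitor $\sum_jU'_jw^j$ shows that $E(1)<0$ for $\alpha$ large. We fix such an $\alpha$.

Let $v$ be the minimizer on $\gamma\Omega$. Then $\int f\cdot\av v\geqslant0$, because $E(\gamma)\leqslant0$. Since $f$ is linear, the competitor $v(\gamma x,y)$ gives $E(1)\leqslant\gamma^{-d}E(\gamma)$. Now $\{\ell>t\}=\gamma\Omega$ for $\gamma=1-\sqrt d\,t$, and for this $\gamma$
\[
E(\gamma)-E(1)\geqslant(1-\gamma^d)|E(1)|\gtrsim t .
\]

Take $U^\circ$ from Lemma~\ref{lemCut}. The field equal to $u^\ast$ on $\{\ell\geqslant L_0t\}$ and to $\sum_jU^\circ_jw^j$ elsewhere has mean $U^\circ$, so it is admissible on $\gamma\Omega$. By convexity, $0\leqslant W(A)\lesssim|A|+|A|^r$. Comparing energies, we get
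\[
t\lesssim E(\gamma)-E(1)\lesssim\int_{\Omega_{2L_0t}}|U|+|U|^r .
\]
By Young's inequality, $\int_{\Omega_t}|U|^r\gtrsim t$ for all small $t$. Lemma~\ref{lemStrip} gives the opposite bound. Hence there is a constant $k$ such that, for small $\eps$,
\begin{equation}\label{lower}
\int_\Sigma|U|^r\geqslant\eps,\qquad\Sigma=\Omega_{k\eps}\setminus\Omega_{c_1\eps}.
\end{equation}

\paragraph{Comparison of fluxes.} Let $g=D_y(u^\sharp_\eps-u^\ast)$, and let $\phi_j(x)$ be the integral of the $j$-th component of $u^\sharp_\eps(x,\cdot)$ over the face $\{y_j=0\}$ of $Y$. By periodicity $\av{B_{jj}}=0$, so
\[
\phi_j(x+\eps e_j)-\phi_j(x)=\av{g_{jj}(x,\cdot)} .
\]
Start from $x\in\Sigma$ and move by steps $\eps\,\mathrm{sign}(x_j)e_j$. After at most $n\lesssim1$ steps we reach a cell disjoint from $\Omega$, where $\phi_j=0$. Moreover, $x$ lies in an interior cell, so \eqref{flux} and Lemma~\ref{lemKorn} give $|U_j(x)-\phi_j(x)|\lesssim\|g(x,\cdot)\|_{L^r(Y)}$. Therefore
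\[
|U_j(x)|\lesssim\sum_{|i|\leqslant n}\|g(x+i\eps e_j,\cdot)\|_{L^r(Y)},\qquad x\in\Sigma .
\]
All these points lie in a neighbourhood $\Sigma'$ of $\partial\Omega$ of width $O(\eps)$. By \eqref{lower}, $\int_{\Sigma'}\av{|g|^r}\gtrsim\eps$, which is the second claim. Finally, apply Lemma~\ref{lemV}(a) on $\Sigma'\times Y$ with the measure $dx\,dy/\eps$; this is allowed by Lemma~\ref{lemStrip}. We obtain $1\lesssim(\E^2/\eps)^{1/r}+(\E^2/\eps)^{1/2}$, that is, $\E\gtrsim\sqrt\eps$. \hfill$\Box$

\end{document}
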